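\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title{Small points over pseudo-algebraically closed fields\\ with the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a field with the Northcott property over which every variety $V\subseteq\PP^n$ of degree $d\geq2$ has a point of height at most $\frac{d+1}{2}h(V)+O(1)$ outside any given hypersurface of bounded degree that does not contain $V$. No field of infinite degree with the Northcott property allows a factor below $\frac{d-1}{2}$. For the smallest point on a smooth hypersurface of degree at least $9$, the best possible factor is exactly $1$. Any two distinct conjugates of our field generate $\Qbar$. We also give an example that is Galois over $\Q$, with the factor $d+1$.
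\end{abstract}

\section{Introduction}

\noindent
A number field has only finitely many elements of bounded height, and many varieties over it have no rational points. We determine how far these two features can be separated in infinite extensions. Let $h$ be the absolute logarithmic Weil height. Following Bombieri and Zannier \cite{BZ}, a field $K\subseteq\Qbar$ has the {\bf Northcott property (N)} if all the sets
$$
 K_{\leq T}:=\{\alpha\in K:h(\alpha)\leq T\}
$$
are finite, and the {\bf Bogomolov property (B)} if the positive values of $h$ on $K$ are bounded away from $0$. It is {\bf pseudo-algebraically closed} if every variety over $K$ has a $K$-rational point. Here and below, varieties are geometrically irreducible.

In response to a question of Amoroso, David and Zannier \cite{ADZ}, Pottmeyer \cite{Pot} found pseudo-algebraically closed fields with (B). Fehm \cite[Prop.~1.2]{Feh} then found one that has (N) and is Galois over $\Q$, and Checcoli and Fehm \cite[Prop.~8]{CF2} gave a shorter construction, over any number field. These constructions treat one curve after the other. The point put on a curve depends on the whole field built so far, and no bound for its height in terms of the curve is obtained.

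Let $h(V)$ denote the height of the Chow form of a closed subvariety $V\subseteq\PP^n$ of degree $d$. For a hypersurface this is the height of its equation, up to a constant depending on $n$ and $d$. Over $\Qbar$ there are points on $V$ of height at most $h(V)/d+O(1)$, see Section~\ref{sec:tools}, and \cite{Fuk} for related search bounds. Our first result is that a linear bound is compatible with (N):

\begin{Proposition}\label{prop1}
There are a Galois extension $K/\Q$ with (N) and constants $c(n,d,e)$ with the following property. For every variety $V\subseteq\PP^n$ of degree $d\geq2$ over $K$ and every hypersurface $W\not\supseteq V$ of degree $e$, there exists $P\in V(K)\setminus W$ with
$$
 h(P)\leq (d+1)\,h(V)+c(n,d,e).
$$
\end{Proposition}

Such a field is of course pseudo-algebraically closed. If $K$ need not be Galois, the factor can be halved, and one can ask in addition how large the Galois closure can be. Widmer \cite[Cor.~2]{Wid11} showed that the Galois closure of a field with (N) can fail (N), and Fehm \cite[Prop.~1.1]{Feh} that it can fail (B). In our second result it is all of $\Qbar$, and any two conjugates suffice to generate it:

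\begin{Proposition}\label{prop2}
There are a field $K\subseteq\Qbar$ with (N) and constants $c(n,d,e)$, $c(n,d)$ with the following properties.
\begin{enumerate}
\item[(a)] For all $V$ and $W$ as in Proposition \ref{prop1} there exists $P\in V(K)\setminus W$ with
$$
 h(P)\leq \frac{d+1}{2}\,h(V)+c(n,d,e).
$$
\item[(b)] Every smooth hypersurface $V\subseteq\PP^n$, $n\geq2$, of degree $d\geq9$ over $K$ has a point $P\in V(K)$ with $h(P)\leq h(V)+c(n,d)$.
\item[(c)] If $\sigma\in\Gal(\Qbar/\Q)$ is not the identity on $K$, then the compositum $K\cdot\sigma K$ is $\Qbar$.
\end{enumerate}
\end{Proposition}

Gaudron and R\'emond \cite[Cor.~1.2]{GR} proved that Siegel's lemma fails over every field of infinite degree with (N), so some loss compared with $\Qbar$ is to be expected. Our third result shows that the factor in (a) is within $1$ of the best possible, and that the factor in (b) is best possible:

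\begin{Proposition}\label{prop3}
Let $K\subseteq\Qbar$ be any field of infinite degree with (N), and let $d\geq2$. There is a constant $c$ such that each of the following holds for plane curves $V$ of degree $d$ over $K$ of arbitrarily large height.
\begin{enumerate}
\item[(a)] Every $P\in V(K)$ with nonzero coordinates satisfies $h(P)\geq\frac{d-1}{2}h(V)-c$.
\item[(b)] $V$ is smooth and every $P\in V(K)$ satisfies $h(P)\geq h(V)-c$.
\end{enumerate}
\end{Proposition}

We do not know whether a Galois extension can achieve the factor $d/2+O(1)$, nor whether Proposition \ref{prop2}(b) holds for $2\leq d\leq8$.

In both constructions the task is to adjoin a small point of $V$ to a number field $M$ without creating new elements of small height, with bounds independent of $M$. We use points of very large degree. For Proposition \ref{prop1} the new elements are controlled by ramification in specializations, as in \cite{Wid11,Feh}, together with splitting of primes, as in \cite{BZ,CF1}. For Proposition \ref{prop2} we describe all elements of small height in the new field, by an arithmetic analogue of the Castelnuovo--Severi inequality.

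\section{A criterion and three tools}\label{sec:tools}

\noindent
The height of a polynomial, or of a tuple of polynomials, is the projective height of the vector of all coefficients. Constants implied by $O(\cdot)$ depend only on $n,d,e$. Those implied by $O_*(\cdot)$ may depend on all data fixed so far. The hypersurface $W$ may be defined over $\Qbar$.

We call an extension $M'/M$ {\em $T$-high} if $M'_{\leq T}=M_{\leq T}$. The following observation, which also underlies \cite[Prop.~8]{CF2}, is immediate from Northcott's theorem and the fact that the ratios of the coefficients of the Chow form generate the field of definition.

\begin{Lemma}\label{lem:tower}
Let $\Q=K_0\subseteq K_1\subseteq\dots$ be number fields such that $K_{t+1}/K_t$ is $t$-high for each $t$, and let $K=\bigcup_tK_t$. Then $K_{\leq t}\subseteq K_t$. In particular $K$ has (N), and every variety $V$ over $K$ with $h(V)\leq t$ is defined over $K_t$.
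\end{Lemma}

In passing from $K_t$ to $K_{t+1}$ we will treat the finitely many pairs $(V,e)$ with $V$ defined over $K_t$ and
\begin{equation}\label{eq:stage}
 t-1<h(V)+n+d+e\leq t.
\end{equation}
By Lemma \ref{lem:tower}, every pair over $K$ is treated at some stage. For each pair, finitely many $W$ suffice. Indeed, as long as some $W\not\supseteq V$ of degree $e$ contains all points of $V$ constructed so far, we construct one outside $W$, and this lowers the dimension of the space of forms of degree $e$ vanishing at all these points. As a tower of $t$-high extensions is $t$-high, it is enough to handle a single $V$ and $W$ over an arbitrary number field.

The first tool reduces the problem to curves.

\begin{Lemma}\label{lem:Bertini}
Let $V\subseteq\PP^n$ be a variety of degree $d\geq2$ over a number field $M$, and $W\not\supseteq V$ a hypersurface of degree $e$. Some linear section $C$ of $V$ is a geometrically irreducible curve of degree $d$ over $M$, smooth if $V$ is, with $C\not\subseteq W$ and $h(C)\leq h(V)+O(1)$.
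\end{Lemma}

\begin{proof}
Let $\Phi(u_0,\dots,u_r)$ be the Chow form of $V$, where $r=\dim V$. By Bertini's theorem there are $a_2,\dots,a_r\in\Z^{n+1}$ such that $\Phi(u_0,u_1,a_2,\dots,a_r)$ is the Chow form of a geometrically irreducible curve $C\not\subseteq W$, smooth if $V$ is. This holds for all complex pairs $(V,W)$ with the given $n,r,d,e$. These pairs form a constructible set, and each tuple $(a_i)$ works on a constructible subset. A countable cover by constructible sets over $\mathbb{C}$ has a finite subcover, so the $a_i$ can be taken of size $O(1)$.
\end{proof}

The second tool is the arithmetic B\'ezout theorem \cite[Theorem 5.4.4]{BGS}, \cite[Prop.~4]{Phi}. If a form $G$ of degree $m$ cuts out the cycle $P_1+\dots+P_{md}$ on $C$, it gives $\sum_ih(P_i)\leq m\,h(C)+d\,h(G)+O(m)$. Hence there is $c_0=c_0(n,d,e)$ such that some zero $P\in C$ of $G$ satisfies
\begin{equation}\label{eq:Bezout}
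 h(P)\leq\frac{h(V)}{d}+\frac{h(G)}{m}+c_0.
\end{equation}

The third is a variant of the well-known fact that Hilbert sets contain arithmetic progressions, cf.~\cite{Eke}.

\begin{Lemma}\label{lem:Hilbert}
Let $M$ be a number field and $E/M(X)$ a finite Galois extension with group $\Gamma$. There are $a\in\Z$ and a finite set $\mathcal{L}$ of primes not dividing $a$, which can be chosen disjoint from any given finite set, with the following property. Let $g\in\Z[X]$ be irreducible over $M$ and of sufficiently large degree, and suppose that for each $l\in\mathcal{L}$ it has a root in $a+l\Z_l$. Then the place of $M(X)$ given by $g$ is unramified in $E$, with decomposition group $\Gamma$.
\end{Lemma}

\begin{proof}
For each proper subgroup $U$ of $\Gamma$, let $R_U\in M[X][Y]$ be the minimal polynomial of a primitive element of $E^U/M(X)$ that is integral over $M[X]$. By Hilbert's irreducibility theorem there is an integer $a\neq0$ such that all $R_U(a,Y)$ are irreducible over $M$. By the theorems of Jordan and Chebotarev, there are infinitely many primes $l$ with an embedding $M\to\Q_l$ under which $R_U\in\Z_l[X,Y]$ and $R_U(a,Y)$ has no root modulo $l$. Put one such $l$ into $\mathcal{L}$ for each $U$.

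Let $\theta$ be a root of $g$. The embedding extends to $M(\theta)$ so that $\theta\in a+l\Z_l$, hence $R_U(\theta,Y)$ has no root in $M(\theta)$. Thus $U$ is not a decomposition group of the place. Finally, only finitely many places ramify in $E$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}

\noindent
Let $M$ be a finite Galois extension of $\Q$, let $V,W,C$ be as in Lemma \ref{lem:Bertini}, and let $T\geq0$. We construct a finite $T$-high extension $L/M$, Galois over $\Q$, and $P\in C(L)\setminus W$ with
\begin{equation}\label{eq:goal}
 h(P)\leq dT+\frac{h(V)}{d}+O(1).
\end{equation}
Applied with $T=t$ to the pairs (\ref{eq:stage}), this proves the proposition. There are two parameters: first $m$ is taken large, and then $N$.

\smallskip\noindent
{\em Step 1: Split primes.}
For a finite set $S$ of primes, let $\Q^S$ be the maximal Galois extension of $\Q$ in which they all split totally. By \cite[Theorem 2]{BZ},
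$$
 \liminf_{\alpha\in\Q^S}h(\alpha)\geq\frac12\sum_{p\in S}\frac{\log p}{p+1}.
$$
By the Chebotarev density theorem, we can make the right side exceed $T$ with primes that split totally in $M$. Then $M\subseteq\Q^S$ and $(\Q^S)_{\leq T}$ is finite. For each $\alpha\in(\Q^S)_{\leq T}\setminus M$, add to $S$ a prime that splits totally in $M$ but not in $M(\alpha)$. Now $\Q^S/M$ is $T$-high.

\smallskip\noindent
{\em Step 2: A pencil.}
Let $C=C_1,\dots,C_r$ be the distinct conjugates of $C$ over $\Q$, let $D$ be their union, and put $k=md$. The forms of degree $m$ that do not meet $D$ in exactly $rk$ points form a hypersurface $\Delta$. Its components are one hyperplane for each singular point of $D$, and the duals $C_i^\vee$ of the images of the $C_i$ under the $m$-th Veronese map. We use three classical facts. By the class formula, $\deg C_i^\vee=2k+O_*(1)$. By biduality, a general member of $C_i^\vee$ has one simple tangency with $C_i$ and is otherwise transversal to $D$. By the uniform position theorem \cite[Ch.~III, \S1]{ACGH}, the fundamental group of the complement of $\Delta$ acts on the $k$ points cut out on $C$ as the symmetric group $S_k$.

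The condition that $G_1\notin\Delta$ and that the line $G_0-XG_1$ meet $\Delta$ in $\deg\Delta$ distinct points is the nonvanishing of a nonzero polynomial of degree $O_*(m^2)$ in $(G_0,G_1)$. So it is met by forms $G_0,G_1$ with integer coefficients of size $O_*(m^2)$. By Zariski's theorem \cite[Theorem 3.22]{Voi}, the monodromy group does not shrink on restriction to such a line. In particular the pencil has no base point on $D$. Thus $\psi=G_0/G_1$ is a morphism $D\to\PP^1$ over $\Q$, of degree $k$ on each $C_i$, and the Galois closure $E$ of $M(C)/M(\psi)$ has group $S_k$.

Let $\mathcal{B}\subseteq\Qbar$ be the Galois stable set of $\beta$ with $G_0-\beta G_1\in\bigcup_iC_i^\vee$, and $b=|\mathcal{B}|=2rk+O_*(1)$. The local monodromy at $\beta\in\mathcal{B}$ is a transposition, and $\psi^{-1}(\beta)$ consists of $rk-1$ smooth points of $D$. We fix $m$ so large that $b\geq 2$ and
\begin{equation}\label{eq:m}
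 \frac{b(T+1)}{r(k-1)}\geq2T+1,\qquad h(G_0,G_1)+2\sum_{p\in S}\log p+2\leq m.
\end{equation}

Choose $y\in\Q(D)$ that, for each $\beta\in\mathcal{B}$, is finite and injective on $\psi^{-1}(\beta)$ and is unramified at its points. A general quotient of linear forms will do. Let $f\in\Z[X,Y]$ be the characteristic polynomial of $y$ over $\Q(\psi)$, multiplied by a denominator that has no zero in $\mathcal{B}$. Put $\eta=\lc_Y(f)\disc_Y(f)\in\Z[X]$, where $\lc$ is the leading coefficient. Near $\beta\in\mathcal{B}$ exactly two roots of $f$ merge, and their difference has the order of $(X-\beta)^{1/2}$. So $\beta$ is a simple zero of $\eta$.

\smallskip\noindent
{\em Step 3: A polynomial.}
Take $a$ and $\mathcal{L}$, disjoint from $S$, from Lemma \ref{lem:Hilbert} for $E$, and a further prime $l_0$ unramified in $M$. Let the $\beta_j$ represent the conjugacy classes in $\mathcal{B}$, and let $b_j$ be their degrees. Put $R=\exp(Nk(T+1))$. For large $N$ there are distinct primes $q_j\in[R^{b_j},2R^{b_j}]$ with $q_j$ totally split in $\Q(\beta_j)$. Fix embeddings $\Q(\beta_j)\subseteq\Q_{q_j}$. As $q_j$ is large, $\beta_j\in\Z_{q_j}$, and both $\lc_Y(f)$ and $\eta_j:=\eta/(X-\beta_j)\in\Z_{q_j}[X]$ take unit values at $\beta_j$. Put $q=\prod_jq_j$ and $\mu=l_0^2\prod_{l\in\mathcal{L}}l\prod_{p\in S}p^{2N+1}$.

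We claim that there is $g\in\Z[X]$ of degree $N$, with coefficients $O_*(N^2\mu R)$, such that
\begin{enumerate}
\item[(i)] $g\equiv\prod_{i=1}^N(X-i)\bmod p^{2N+1}$ for $p\in S$,
\item[(ii)] $g\equiv X^{N-1}(X-a)\bmod l$ for $l\in\mathcal{L}$, and $g\equiv X^N-l_0\bmod l_0^2$,
\item[(iii)] for each $j$, the numbers $g(\beta_j)/q_j$, $\Res(g,\eta_j)$, $\lc(g)$, $\disc(g)$ lie in $\Z_{q_j}^\times$.
\end{enumerate}

Choose $z\in\Z$ with $z\equiv\beta_j\bmod q_j$ for all $j$. Let $\Lambda_\nu$ be the lattice of $u\in\Z[X]$ with $\deg u\leq\nu$ and $q\mid u(z)$. Evaluation identifies the rational polynomials of degree less than $b$ with $\prod_j\Q(\beta_j)$. By Minkowski's theorem, the chosen prime of $\Q(\beta_j)$, which has norm $q_j$, contains some $\pi_j\neq0$ whose conjugates are all $O_*(R)$. Multiply $\pi_j$ by the members of an integral basis and by a fixed denominator, and place the results in the $j$-th factor. This gives $b$ independent elements of $\Lambda_{b-1}$ of size $O_*(R)$, so $\Lambda_{b-1}$ has a basis of size $O_*(R)$. The lattice $\Lambda_N$ is generated by $q$ and the $X^i(X-z)$ with $i<N$, hence by the $X^i\Lambda_{b-1}$ with $i\leq N-b+1$. So it has generators $u_1,u_2,\dots$ of size $O_*(R)$.

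Write $g=\sum_iw_iu_i$. As $q$ is prime to $\mu$, conditions (i) and (ii) hold when the $w_i$ lie in suitable classes modulo $\mu$. Each of the four numbers in (iii) is a polynomial in the $w_i$ over $\Z_{q_j}$, and their product $\Pi_j$ has degree at most $3N$. It is nonzero modulo $q_j$. To see this, take $g=(X-z')\prod_{i=1}^{N-1}(X-z_i)$, where $z'\equiv z\bmod q$, $z'\not\equiv\beta_j\bmod q_j^2$, and the $z_i$ are distinct modulo $q_j$ and are not zeros of $\eta$ modulo $q_j$. Now let each $w_i$ run over the first $3Nb+1$ nonnegative members of its class. These are distinct modulo $q_j$, so by the Schwartz--Zippel lemma $q_j$ divides $\Pi_j$ for a proportion less than $1/b$ of the choices. The claim follows.

\smallskip\noindent
{\em Step 4: The field and the point.}
By (i) and Hensel's lemma, $g$ splits over $\Q_p$ for $p\in S$, since the derivative of $\prod_i(X-i)$ has valuation less than $N$ at each root. So the splitting field $L_0$ of $g$ over $M$ lies in $\Q^S$. By (ii), $g$ is irreducible over $M$ and Lemma \ref{lem:Hilbert} applies to it. Let $\Omega$ be the set of points of $D$ at which $\psi$ is a root of $g$, and put $L=L_0(\Omega)$. This field is Galois over $\Q$. For large $N$, the set $\Omega$ avoids $C\cap W$, the singular points of $D$, the poles of $y$ and the zeros of $\eta(\psi)$.

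A root $\theta$ of $g$ has $h(\theta)\leq k(T+1)+2\sum_{p\in S}\log p+1$ for large $N$, by the bound on the coefficients. So $h(G_0-\theta G_1)\leq m(dT+d+1)$ by (\ref{eq:m}), and (\ref{eq:Bezout}) gives $P\in C\cap\Omega$ satisfying (\ref{eq:goal}).

\smallskip\noindent
{\em Step 5: New elements are large.}
The set $\Omega$ is the disjoint union of $rN$ blocks $C_i\cap\psi^{-1}(\theta)$ of size $k$. The group $\Gal(L/L_0)$ acts faithfully on $\Omega$ and preserves each block. Let $\mathcal{T}$ be the set of transpositions of two points in a common block, so $2|\mathcal{T}|=rNk(k-1)$. As $g$ is irreducible over $M$, the group $\Gal(L/\Q)$ is transitive on the blocks. By Lemma \ref{lem:Hilbert}, the stabilizer of a block acts on it as $S_k$. Hence $\Gal(L/\Q)$ acts transitively on $\mathcal{T}$ by conjugation.

By (iii), $q_j$ is unramified in $L_0$. Moreover, over the maximal unramified extension of $\Q_{q_j}$, the number $\eta(\theta)$ is a unit for all roots $\theta$ of $g$ but one. For the remaining root, $\theta\equiv\beta_j$ and $\eta(\theta)$ has valuation $1$. The polynomial $f(\theta,Y)$ then has unit leading coefficient and discriminant of valuation $1$, so inertia acts on its roots as a transposition. The inertia groups of $L/\Q$ above $q_j$ are therefore generated by elements of $\mathcal{T}$. By transitivity $\mathcal{T}\subseteq\Gal(L/L_0)$, and so $\mathcal{T}$ generates this group.

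For $\rho\in\mathcal{T}$, let $\mathfrak{d}_\rho$ be the product of the primes of $L$ dividing $q$ that have inertia group $\langle\rho\rangle$. These ideals are conjugate, and $\prod_\rho\mathfrak{d}_\rho^2=(q)$. Since $q\geq R^b$, (\ref{eq:m}) gives
$$
 \frac{\log{\rm N}(\mathfrak{d}_\rho)}{[L:\Q]}=\frac{\log q}{2|\mathcal{T}|}\geq\frac{b(T+1)}{r(k-1)}\geq 2T+1.
$$
Let $\alpha\in L\setminus L_0$, and choose $\rho\in\mathcal{T}$ with $\rho\alpha\neq\alpha$. The quantity
$$
 \frac{|\alpha-\rho\alpha|_v}{\max(1,|\alpha|_v)\max(1,|\rho\alpha|_v)}
$$
is at most $2$ at infinite places $v$ and at most $1$ at finite ones. At $v\mid\mathfrak{d}_\rho$ it is less than $1$, as one sees by reducing $\alpha$ or $1/\alpha$. The product formula yields $2h(\alpha)+\log2\geq2T+1$, so $h(\alpha)>T$. Together with Step 1, this shows that $L/M$ is $T$-high.\qed

\section{Proof of Proposition \ref{prop2}}

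\noindent
Let $M$ be a number field. By an {\em $M$-radical of degree $N$} we mean a real number $\theta=(Np/q)^{1/N}$, where $N,p,q$ are distinct odd primes unramified in $M$ and $\frac12\leq Np/q\leq1$. Then $[M(\theta):M]=N$ and $h(\theta)=\frac1N\log q$. By linear algebra, every element of $M(\theta)$ has the form $A(\theta)/B(\theta)$ with coprime $A,B\in M[X]$ of degree less than $N/2$. The next lemma shows that little cancellation can occur in such a quotient. Its proof adapts the determinant proof of Silverman's inequality \cite{Sil}, as presented in \cite[\S2]{Wid23}.

\begin{Lemma}\label{lem:radical}
Let $\theta$ be an $M$-radical of degree $N$, and let $A,B\in M[X]$ be coprime with $\delta:=\max(\deg A,\deg B)<N/2$. Then
\begin{align}
 h(A(\theta):B(\theta))&\geq\delta h(\theta)-1,\label{eq:rad1}\\
 h(A(\theta):B(\theta))&\geq\delta h(\theta)+\Big(1-\frac{2\delta}{N}\Big)h(A,B)-\gamma(\delta),\label{eq:rad2}
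\end{align}
where $\gamma$ is a nonnegative increasing function of $\delta$ alone.
\end{Lemma}

\begin{proof}
We may assume $\delta\geq1$. Let $\Res(A,B)\neq0$ be the resultant of $A$ and $B$ as forms of degree $\delta$. For $j\in\{0,\dots,\delta\}$ consider the $N$ polynomials
\begin{equation}\label{eq:rows}
 X^iA\quad(0\leq i<N-\delta),\qquad X^i(X-j)^{N-2\delta}B\quad(0\leq i<\delta).
\end{equation}
Their matrix in the basis $1,X,\dots,X^{N-1}$ is a Sylvester matrix, with determinant $D_j=\pm A(j)^{N-2\delta}\Res(A,B)$. For a place $v$ of $M$, let $|\cdot|_v$ extend the standard absolute value on $\Q$, and put $\Pi_v=\prod_{\theta'}\max(|A(\theta')|_v,|B(\theta')|_v)$, where $\theta'$ runs over the conjugates of $\theta$.

Let $v$ be finite, with valuation ring $\mathcal{O}_v\subseteq M$, and let $\mathcal{O}$ be the integral closure of $\mathcal{O}_v$ in $M(\theta)$. Write $A(\theta)\mathcal{O}+B(\theta)\mathcal{O}=\xi\mathcal{O}$, so that the norm of $\xi$ has absolute value $\Pi_v$. If $v\nmid q$, then $1,\theta,\dots,\theta^{N-1}$ is a basis of $\mathcal{O}$, because the minimal polynomial of $\theta$ is Eisenstein or has unit discriminant. The values of (\ref{eq:rows}) at $\theta$ lie in $\xi\mathcal{O}$. If $v\mid q$, then $\mathcal{O}=\mathcal{O}_v[\theta^{-1}]$. So the same powers form a basis of $\theta^{N-1}\mathcal{O}$, while the values lie in $\xi\theta^{N-1-\delta}\mathcal{O}$. In both cases,
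$$
 \Pi_v\geq|D_j|_v\,|q|_v^{-\delta}.
$$

Let $v$ be infinite. The matrix of the values of (\ref{eq:rows}) at all $\theta'$ has determinant $D_j$ times a Vandermonde determinant of absolute value $N^{N/2}(Np/q)^{(N-1)/2}$. As $|\theta'|_v\leq1$, Hadamard's inequality gives
$$
 \Pi_v\geq|D_j|_v\,2^{-N/2}(j+1)^{-\delta N}.
$$

The same inequalities hold with $A$ and $B$ exchanged. The sum of the $\log\Pi_v$ with weights $[M_v:\Q_v]/[M:\Q]$ is $Nh(A(\theta):B(\theta))$. One of $A(0),B(0)$ is nonzero, so taking $j=0$ and using the product formula gives (\ref{eq:rad1}). Taking at each place the largest of the $|A(j)|_v,|B(j)|_v$ gives (\ref{eq:rad2}), since the projective height of these $2\delta+2$ values differs from $h(A,B)$ by an amount bounded in terms of $\delta$.
\end{proof}

We now pass from the line to a curve. Fibres of functions are taken on the normalization, and heights of points refer to their images in $\PP^n$.

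\begin{Lemma}\label{lem:key}
Let $M,V,W,C$ be as in Lemma \ref{lem:Bertini}, let $\tau\geq1$ and $0\leq T\leq2d\tau$. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] There is $P\in C(\Qbar)\setminus W$ with $h(P)\leq d\tau+h(V)/d+O(1)$ such that $M(P)/M$ is $T$-high.
\item[(B)] There is a nonconstant $s\in M(C)$ of degree $\delta\leq2d+2$ that has two fibres $Z$ over distinct rational integers, each consisting of $\delta$ distinct points outside $W$, with
$$
 \delta\tau+\frac1d\sum_{Q\in Z}h(Q)\leq T+O(1).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\delta_0=2d+2$ and $R=\max(T,\,d\tau+h(V)/d+c_0+1)$. After permuting coordinates, $x=X_1/X_0$ is a nonconstant function on $C$, of degree at most $d$.

\smallskip\noindent
{\em Step 1: A finite list of functions.}
Let $\Sigma$ be the set of nonconstant $s\in M(C)$ of degree at most $\delta_0$ for which there are more than $2d^2\delta_0$ points where $x$ and $s$ both take finite values of height at most $R$. These give more than $2d\delta_0$ points on the image of $(x,s)$ in $\PP^1\times\PP^1$, whose equation has bidegree at most $(\delta_0,d)$. By B\'ezout's theorem the points determine the equation, up to a scalar, among those of its bidegree. By Cramer's rule its height is bounded in terms of $d$ and $R$. Hence $\Sigma$ is finite.

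Each $s\in\Sigma$ has $O(1)$ branch values, and $O(1)$ points lie over $W\cup\{X_0=0\}$. So we can fix two unramified fibres of $s$ that avoid these points and lie over integers of size $O(1)$. Let $\mathcal{Q}$ be the finite set of all points in the chosen fibres.

\smallskip\noindent
{\em Step 2: A map to the line.}
For positive integers $m$ and $u$, let $G_u=\sum_{i=1}^nu^iX_i^m$. Consider the pairs $(Q,v)$ with $Q=(1:Q_1:\dots:Q_n)\in\mathcal{Q}$ and $v$ a place of $\Q(Q)$ such that $\max_i|Q_i|_v>1$. Add one pair $(Q,v)$ for each $Q\in C\cap\{X_0=0\}$. Let $u^*$ exceed $n$ times the number of pairs. Inverting Vandermonde matrices, we find $\varepsilon>0$, independent of $m$, such that for each pair the inequality
$$
 |G_u(Q)|_v\geq\varepsilon\max_{i\geq1}|Q_i|_v^m
$$
fails for fewer than $n$ values $u\leq u^*$. So for every $m$ some $u\leq u^*$ works for all pairs. Then $\psi=G_u/X_0^m$ has degree $k=md$ on $C$, and $h(\psi(Q))\geq mh(Q)-O_*(1)$ for $Q\in\mathcal{Q}$. Fix $m$ so large that $1+n\log u^*\leq m$, that $1+\log((k+1)(k\delta_0+1))\leq k$, and that
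\begin{equation}\label{eq:psi}
 h(\psi(Q))\geq m(h(Q)-1)\quad\text{for all }Q\in\mathcal{Q}.
\end{equation}

\smallskip\noindent
{\em Step 3: The point.}
Let $\mathcal{F}$ be the finite set of monic $F\in M(X)[Y]$ of degree $k$ whose coefficients have the form $A/B$ with $\deg A,\deg B\leq\delta_0$ and $h(A,B)\leq2(k(T+1)+\gamma(\delta_0))$. Identify $X$ with $\psi$. Let $E/M(\psi)$ be a finite Galois extension, with group $\Gamma$, that contains $M(C)$ and the roots of all $F\in\mathcal{F}$. Take $a$ and $\mathcal{L}$ from Lemma \ref{lem:Hilbert}.

Let $N$ be a large prime. By the prime number theorem for progressions, there are primes $q\in[\exp(Nk\tau),2\exp(Nk\tau)]$ and $p\in[q/(2N),q/N]$ with $q\equiv1$ and $Np\equiv a^N$ modulo every $l\in\mathcal{L}$. They define an $M$-radical $\theta$ with $k\tau\leq h(\theta)\leq k\tau+1$, and by Hensel's lemma, Lemma \ref{lem:Hilbert} applies to $qX^N-Np$. Since $h(G_u-\theta X_0^m)\leq m(d\tau+1)$, inequality (\ref{eq:Bezout}) gives $P\in C$ with $\psi(P)=\theta$ and
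$$
 h(P)\leq d\tau+\frac{h(V)}{d}+c_0+1\leq R.
$$
As $N$ is large, $P$ is a smooth point of $C$ outside $W$, and the place of $E$ above $P$ is finite and injective on the set of roots of the members of $\mathcal{F}$. Its decomposition group over $M(\psi)$ is $\Gamma$. In particular $[M(P):M(\theta)]=k$.

\smallskip\noindent
{\em Step 4: Small elements come from the list.}
If (A) fails, there is $\alpha\in M(P)\setminus M$ with $h(\alpha)\leq T$. Its characteristic polynomial $\chi$ over $M(\theta)$ has $h(\chi)\leq k(T+1)$. Write a coefficient of $\chi$ as $A(\theta)/B(\theta)$ as in Lemma \ref{lem:radical}. By (\ref{eq:rad1}), $A$ and $B$ have degree at most $(T+2)/\tau\leq\delta_0$. By (\ref{eq:rad2}) and $N\geq4\delta_0$, it follows that $\chi=F(\theta,Y)$ for some $F\in\mathcal{F}$.

Thus $\alpha$ is the residue of a root $s\in E$ of $F$. The group $\Gal(E/M(C))$ fixes $\alpha$, so by injectivity it fixes $s$. Hence $s\in M(C)$ and $s(P)=\alpha$, and $s$ is nonconstant since $\alpha\notin M$. In the same way, $\Gamma$ is transitive on the roots of $F$ because it is transitive on those of $\chi$. So $F$ is the characteristic polynomial of $s$ over $M(\psi)$. Clearing denominators, we obtain $\tilde F=\sum_{i=0}^kF_i(X)Y^i$, where the $F_i\in M[X]$ have no common zero. This is the equation of the cycle $(\psi,s)_*C$, so $\delta:=\deg s=\max_i\deg F_i\leq k\delta_0$.

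For any nonzero $A\in M[X]$ of degree at most $\delta$, there are integers $0\leq w_i\leq\delta+1$ such that $B=\sum_iw_iF_i$ has degree $\delta$ and is prime to $A$, since this only requires avoiding $\delta+1$ hyperplanes. For $A=F_k$, inequality (\ref{eq:rad1}) gives
$$
 \delta k\tau\leq h(\chi)+\log((k+1)(\delta+1))+1\leq k(T+2),
$$
so $\delta\leq\delta_0$. The point $P$ has at least $N$ conjugates over $M$, so $s\in\Sigma$.

Finally, let $Z=s^{-1}(j)$ be either of the two chosen fibres, and take $A=\tilde F(X,j)$. As $j=O(1)$, we have $h(A(\theta):B(\theta))\leq h(\chi)+O(k)\leq kT+O(k)$. The roots of $A$ are the $\psi(Q)$ with $Q\in Z$, so (\ref{eq:psi}) gives $h(A,B)\geq h(A)\geq m\sum_{Q\in Z}h(Q)-O(m)$. Since $N$ is large in terms of $m$ and $\mathcal{Q}$, inequality (\ref{eq:rad2}) yields
$$
 \delta k\tau+m\sum_{Q\in Z}h(Q)\leq kT+O(k).
$$
Dividing by $k=md$ gives (B).
\end{proof}

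The last lemma takes care of (c). Compare Bary-Soroker's use of embedding problems to show that proper pseudo-algebraically closed extensions have separably closed Galois closure \cite[Theorem 1]{BS}.

\begin{Lemma}\label{lem:conj}
Let $M\subseteq F$ be number fields with $F/\Q$ Galois, and let $T\geq0$. There is a finite $T$-high extension $M'/M$ such that $F\subseteq M'\cdot\sigma M'$ for every $\sigma\in\Gal(\Qbar/\Q)$ that is not the identity on $M$.
\end{Lemma}

\begin{proof}
Let $\Gamma=\Gal(F/\Q)$, $U=\Gal(F/M)$ and $R=\Z/|\Gamma|\Z$. Let $A$ be the kernel of $R[\Gamma]\to R[\Gamma/U]$. The group $A\rtimes\Gamma$ acts on $R[\Gamma]$ by $(a,\rho)f=a+\rho f$. The stabilizer of $1$ is $\tilde U=\{(1-\rho,\rho):\rho\in U\}$.

Split embedding problems with abelian kernel over $\Q$ are properly solvable \cite[Prop.~16.4.5]{FJ}. Applying this to $A^\nu\rtimes\Gamma$, we obtain fields $L_1,\dots,L_\nu\supseteq F$ with Galois group $A\rtimes\Gamma$ over $\Q$ and pairwise intersection $F$. The fixed fields of $\tilde U$ in the $L_i$ have degree $|A|$ over $M$, and each meets $F$ in $M$. So their pairwise intersection is $M$. For large $\nu$, Northcott's theorem shows that one of them is $T$-high over $M$. Call it $M'$.

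Let $\sigma$ have image $(a,\rho)$ with $\rho\notin U$. An element $(a',\rho')$ that fixes $M'$ and $\sigma M'$ stabilizes both $1$ and $a+\rho$. Hence $\rho'\in U$, and $\rho'$ fixes $1-a-\rho$. The coefficients of $1-a-\rho$ on $U$ sum to $1$ and are constant on the cosets of $\langle\rho'\rangle$. So the order of $\rho'$ is a unit in $R$. As it divides $|\Gamma|$, we get $\rho'=1$.
\end{proof}

We now build the tower of Lemma \ref{lem:tower}. We reach $K_{t+1}$ from $K_t$ by finitely many $t$-high extensions of the following three kinds. Each time, $M$ denotes the field reached so far and $T=t$. The constant $c_1\geq1$ is sufficiently large in terms of $n,d,e$.

\smallskip\noindent
{\em Extensions for (a).}
Let $(V,e)$ satisfy (\ref{eq:stage}) and let $W$ be given. Apply Lemma \ref{lem:key} with $\tau=T/2+c_1$. In case (A) we adjoin $P$, which has
$$
 h(P)\leq\Big(\frac d2+\frac1d\Big)h(V)+O(1)\leq\frac{d+1}{2}h(V)+O(1).
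$$
In case (B), the choice of $c_1$ forces $\delta=1$. Then $Z$ is a single point $Q\in C(M)\setminus W$ with $h(Q)\leq\frac d2h(V)+O(1)$, and no extension is needed.

\smallskip\noindent
{\em Extensions for (b).}
For $V$ defined over a field $M$ with (N), let $\ell_M(V)$ be the least $\ell\geq0$ such that $V$ is defined over $\Q(M_{\leq\ell})$. Then $\ell_M(V)\leq h(V)$. Put
$$
 w_M(V)=\Big(1-\frac1d\Big)h(V)+\frac1d\,\ell_M(V)+n+d\ \geq\ \ell_M(V).
$$
We treat the finitely many smooth hypersurfaces $V$ of degree $d\geq9$ over $K_t$ with $t-1<w_{K_t}(V)\leq t$. For these, $\ell:=\ell_M(V)$ is the same for all $t$-high extensions $M$ of $K_t$. Every smooth hypersurface of degree at least $9$ over the final field $K$ is treated at some stage. Indeed, for $t=\lceil w_K(V)\rceil$ it is defined over $\Q(K_{\leq t})\subseteq K_t$, and $w_{K_t}(V)=w_K(V)$.

If $\ell>0$, let $M_0$ be the field generated by the elements of $M$ of height less than $\ell$. Then $V$ is not defined over $M_0$, so we can choose $\rho\in\Gal(\Qbar/M_0)$ with $W:=\rho V\neq V$. If $\ell=0$, let $W$ be any hyperplane. Apply Lemma \ref{lem:key} with
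$$
 \tau=\frac{d-1}{d^2}h(V)+c_1,
$$
noting that $T<w_M(V)+1\leq h(V)+n+d+1\leq2d\tau$. In case (A) we adjoin $P$, which has $h(P)\leq h(V)+O(1)$. Assume that (B) holds.

We have $\sum_{Q\in Z}h(Q)\geq\ell-O(1)$. This is clear if $\ell=0$. Otherwise $\rho Z\subseteq W$, so $\rho Z\neq Z$. Hence some ratio of coefficients of the Chow form of $Z$ lies in $M\setminus M_0$ and has height at least $\ell$, which gives the claim. If $\delta\geq d$, the inequality in (B) now implies $dc_1\leq O(1)$, contrary to the choice of $c_1$. So $\delta\leq d-1$.

The curve $C$ is a smooth plane curve of degree $d$. By the theorem of M.~Noether and Namba \cite[Theorem 2.3.1]{Nam}, a nonconstant function of degree less than $d$ on $C$ has degree $d-1$ and is given by projection from a point $P\in C$. So each of the two fibres $Z$ consists of $d-1$ points on a line through $P$. These two lines are distinct and defined over $M$, hence $P\in C(M)$. By (B),
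$$
 \sum_{Q\in Z}h(Q)\leq d\big(T-(d-1)\tau\big)+O(1)\leq2h(V)+O(1).
$$
Each line is spanned by the two points of $Z$ of least height, so it has height at most $\frac{4}{d-1}h(V)+O(1)$. The height of the intersection of two linear spaces is at most the sum of their heights, up to $O(1)$ \cite[Theorem 2.8.13]{BG}. Therefore
$$
 h(P)\leq\frac{8}{d-1}h(V)+O(1)\leq h(V)+O(1),
$$
and again no extension is needed.

\smallskip\noindent
{\em The extension for (c).}
Fix an enumeration of $\Qbar$. We end the stage by applying Lemma \ref{lem:conj} with a field $F$ that contains the first $t$ algebraic numbers. If $\sigma$ is not the identity on $K$, then it is not the identity on $K_t$ for all large $t$. Hence $K\cdot\sigma K=\Qbar$.\qed

\section{Proof of Proposition \ref{prop3}}

\noindent
Call $a\in K$ {\em new} if it does not lie in the field generated by the elements of $K$ of smaller height. By (N) and induction on the height, the new elements generate $K$. Since $K$ has infinite degree, there are new elements $a$ of arbitrarily large height. Such an element is minimal in its square class:
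\begin{equation}\label{eq:square}
 h(w)\geq h(a)\quad\text{for all }w\in a(K^\times)^2.
\end{equation}
Indeed, if $a=wz^2$ with $h(w)<h(a)$, then also $h(z)\leq\frac12(h(a)+h(w))<h(a)$, so $a$ is not new.

For (a), put $\epsilon=0$ if $d$ is odd and $\epsilon=1$ if $d$ is even. Let $V$ be the projective closure of
$$
 x^2y^{d-2}=a(y-1)^\epsilon.
$$
It is geometrically irreducible, because $(y-1)^\epsilon y^{2-d}$ is not a square in $\Qbar(y)$, and $h(V)=h(a)+O(1)$. Let $P=(x:y:1)\in V(K)$ with $xy\neq0$. Then $y-\epsilon\in a(K^\times)^2$, so $h(y)\geq h(a)-\log2$ by (\ref{eq:square}). The rational function $(y-1)^\epsilon/y^d$ has degree $d$, hence
$$
 2h(P)\geq h\Big(\frac{x^2}{y^2}\Big)=h\Big(a\,\frac{(y-1)^\epsilon}{y^d}\Big)\geq d\,h(y)-h(a)-O(1)\geq(d-1)h(V)-O(1).
$$

For (b), fix $b\in K$ of least positive height, so that $-b$ is not a $d$-th power in $K$. For new $a$ with $h(a)>h(b)$, let $V$ be the smooth curve $X^d+bY^d=aZ^d$. Then $h(a)-O(1)\leq h(V)\leq h(a)+h(b)+O(1)$. There is no $K$-rational point with $Z=0$. If $P=(x:y:1)\in V(K)$, then $a\in\Q(b,x,y)$, and therefore $h(P)\geq\max(h(x),h(y))\geq h(a)$.\qed

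\end{document}
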